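\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\dd}{\mathcal D}
\newcommand{\bb}{\mathcal B}
\newcommand{\be}{\mathbf e}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\quot}{\twoheadleftarrow}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{introeg}{Example}

\title{Dynamic Pricing in Flag Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cohen-Addad, Eden, Feldman, and Fiat asked whether a seller can always achieve optimal welfare by posting item prices to gross substitutes buyers who arrive in an unknown order and break ties arbitrarily. We prove that the answer is yes, for any number of buyers, when their valuations are built from a common valuated flag matroid. This covers an arbitrary common gross substitutes valuation combined with private concave preferences over quantity. We prove the same for weighted rank functions of a flag matroid and for any two buyers with nested demands. In each case, any number of unit-demand buyers may be added. The main tool is an exchange theorem for quotients of generalized matroids. The question for unrestricted gross substitutes markets remains open.
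\end{abstract}

\maketitle

\section{Introduction}

A market consists of a finite set $E$ of indivisible items and finitely many buyers, each with a valuation on the subsets of $E$. When the valuations are gross substitutes, there are Walrasian prices, at which every buyer is content with her share of an optimal allocation \cite{KC82}. Such prices do not run the market by themselves, because a buyer may be equally content with a bundle that no optimal allocation gives her. This led Cohen-Addad, Eden, Feldman, and Fiat \cite{CEFF16} to \textbf{dynamic pricing}, in which the following steps are repeated until all buyers have left:
\begin{enumerate}[label=(\roman*)]
\item the seller posts a price for each unsold item, without knowing who comes next,
\item one of the remaining buyers arrives, and
\item she leaves with any bundle that maximizes her value minus its price.
\end{enumerate}
A dynamic pricing is \textbf{optimal} if the total value of the resulting allocation is the largest possible, whatever the order of arrival and however ties are broken.

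The main open problem of \cite{CEFF16} is whether every gross substitutes market has an optimal dynamic pricing. It is open even for two buyers with matroid rank valuations, a case addressed by a conjecture of D\"utting and V\'egh \cite{BKK21}. To our knowledge, the published positive results that allow many buyers and many optimal allocations all concern valuations built from item weights and cardinalities. We give positive results in which the individual valuations can be as complicated as arbitrary valuated matroids. Our hypotheses concern only how the valuations of different buyers are related.

\begin{maintheorem}\label{thm:main}
Consider a market made up of any number of unit-demand buyers together with a group of gross substitutes buyers of one of the following kinds:
\begin{enumerate}[label=(\alph*)]
\item\label{pt:aligned} any number of buyers with valuations $v_i(X)=\mu_{|X|}(X)+\varphi_i(|X|)$, where $(\mu_k)_k$ is a valuated flag matroid common to the group,
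\item\label{pt:rank} any number of buyers whose valuations are the weighted rank functions of the constituents of a flag matroid, for a common weight vector, or
\item\label{pt:nested} two buyers with nested demands.
\end{enumerate}
Then the market has an optimal dynamic pricing, and all prices can be taken positive.
\end{maintheorem}

The three kinds are made precise in Definitions \ref{defn:aligned}, \ref{defn:rank}, and \ref{defn:nested}. Kind \ref{pt:aligned} contains all groups of the form
\[
v_i(X)=w(X)+\varphi_i(|X|),
\]
where $w$ is any gross substitutes valuation and the $\varphi_i$ are concave. It also covers buyers who share $w$ but can use only $k_i$ items each. In kind \ref{pt:nested}, the two valuations are arbitrary except that the first buyer's demand is contained in the second's whenever both are unique.

\begin{introeg}
Let $M$ be the matroid of rank $3$ on $\{a,b,c,d,e\}$ whose only dependent triple is $abc$. Take two buyers with valuations $\min(\rk_M,2)$ and $\rk_M$. The optimal welfare is $5$. It is attained by giving the first buyer any pair other than $de$ and the second buyer the rest. At Walrasian prices the first buyer is indifferent among these nine pairs, so all five prices are equal. She may then take $de$, and the welfare drops to at most $4$.

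On the other hand, the bundles in the chain $ad\subset ade$ can be given to the first and second buyer, respectively, in two \emph{different} optimal allocations. Prices that increase along this chain, such as
\[
p_a=p_d=\tfrac14,\qquad p_e=\tfrac12,\qquad p_b=p_c=\tfrac34,
\]
make whoever arrives first take her member of the chain.
\end{introeg}

We produce such chains with the following exchange theorem. For a matroid quotient $L\quot U$, write $[L,U]$ for the family of sets that are spanning in $L$ and independent in $U$. The bundles demanded by a gross substitutes buyer at given prices always form such a family.

\begin{maintheorem}\label{thm:exchange}
Let $L_1,U_1,L_2,U_2$ be matroids on $E$ with
\[
L_1\quot U_1,\qquad L_2\quot U_2,\qquad L_1\quot L_2,\qquad U_1\quot U_2.
\]
For all $X\in[L_1,U_1]$ and $Y\in[L_2,U_2]$, there are $X'\in[L_1,U_1]$ and $Y'\in[L_2,U_2]$ such that
\[
X'\subseteq Y,\qquad X\subseteq Y',\qquad\text{and}\qquad \be_{X'}+\be_{Y'}=\be_X+\be_Y.
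\]
\end{maintheorem}

A chain is enough when each buyer demands bundles of only one size. In general, one buyer may be willing to add an item that another is willing to drop, and no price for that item then keeps both in place. Most of the proof of Theorem \ref{thm:main} consists of choosing the chain so that no conflict of this sort occurs.

We do not settle the question of \cite{CEFF16} in full, nor the conjecture of D\"utting and V\'egh. We prove the latter when one matroid is a quotient of the other (Corollary \ref{cor:DV}). Example \ref{eg:K4} shows that chains cannot handle all pairs of matroids.

\subsection{Previous works}
Optimal dynamic item prices were constructed in \cite{CEFF16} for unit-demand markets and for gross substitutes markets with a unique optimal allocation. Ezra, Feldman, Roughgarden, and Suksompong \cite[Theorem 4.10]{EFRS17} treated valuations that are concave functions of the number of items. Theorem \ref{thm:main}\ref{pt:aligned} contains this theorem and the unit-demand theorem, and it allows the two types of buyers to be mixed. Berger, Eden, and Feldman \cite{BEF20} treated three multi-demand buyers. They also showed that any valuation that is not gross substitutes can be combined with unit-demand buyers so that no optimal dynamic pricing exists. Further multi-demand cases appear in \cite{BBS21,PX22}, including four buyers and buyers who want at most three items.

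The closest work is that of B\'erczi, Kakimura, and Kobayashi \cite{BKK21} on two buyers. They proved the conjecture of D\"utting and V\'egh when one matroid is a partition matroid with classes of size at most two and unit bounds, and when both matroids are strongly base orderable. They also reduced the valuated problem to the unvaluated one. Like these papers, we start from equilibrium prices and break ties along an acyclic exchange digraph; this scheme is not ours. Valuated flag matroids are taken from \cite{BEZ21}. When its four matroids coincide, Theorem \ref{thm:exchange} is trivial. When $L_i=U_i$ for $i=1,2$, it follows from Greene's multiple exchange theorem \cite{Gre73}, applied to a matroid having the two given matroids as a contraction and a deletion.

\subsection{Organization}
Section \ref{sec:prelim} collects facts about quotients and gross substitutes. In \S\ref{sec:chains} we reduce the pricing problem to finding a suitable chain of bundles, and we prove Theorem \ref{thm:exchange}. The three parts of Theorem \ref{thm:main} are proved in \S\ref{sec:markets}.

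\subsection{Notation}
For $X\subseteq E$, let $\be_X\in\RR^E$ be its indicator vector, and put $p(X)=\sum_{x\in X}p_x$ for $p\in\RR^E$. We abbreviate $X\cup\{y\}$ to $X+y$ and $X\setminus\{x\}$ to $X-x$. A matroid $M$ has rank function $\rk_M$ and set of bases $\bb(M)$. Set functions take values in $\RR\cup\{-\infty\}$, and $\dom v$ is the family of sets on which $v$ is finite. We use the ``$\max$'' convention for valuated matroids.

\section{Preliminaries}\label{sec:prelim}

We recall quotients in \S\ref{subsec:quot}, gross substitutes in \S\ref{subsec:gs}, and markets in \S\ref{subsec:markets}. Nothing in this section is new.

\subsection{Quotients and flags}\label{subsec:quot}

A matroid $M$ on $E$ is a \textbf{quotient} of a matroid $N$ on $E$, written $M\quot N$, if
\begin{equation}\label{eqn:Q}\tag{Q}
\rk_M(B)-\rk_M(A)\le \rk_N(B)-\rk_N(A)\qquad\text{for all }A\subseteq B\subseteq E.
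\end{equation}
In that case independent sets of $M$ are independent in $N$, and the $N$-closure of a set is contained in its $M$-closure. In particular, spanning sets of $N$ are spanning in $M$. Moreover $N^*\quot M^*$, and the relation is preserved by direct sums and by restricting or contracting the same set in both matroids; see \cite{Bry86}. A \textbf{flag matroid} is a sequence $M_1\quot\cdots\quot M_m$, with repetitions allowed.

\begin{defn}[\cite{BEZ21}]
Let $r\le s$, and let $\mu$ and $\nu$ be functions with nonempty domains on the $r$-subsets and $s$-subsets of $E$. Write $\mu\quot\nu$ if for all $X\in\dom\mu$, $Y\in\dom\nu$, and $x\in X\setminus Y$, some $y\in Y\setminus X$ satisfies
\[
\mu(X)+\nu(Y)\le\mu(X-x+y)+\nu(Y+x-y).
\]
A \textbf{valuated matroid} is a function $\mu$ with $\mu\quot\mu$. A \textbf{valuated flag matroid} is a family $(\mu_k)_{k\in K}$, indexed by a set of integers, in which $\mu_k$ is defined on $k$-subsets and $\mu_k\quot\mu_l$ whenever $k\le l$.
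\end{defn}

\begin{thm}[{\cite[Theorem 4.4.2]{BEZ21}}]\label{thm:initial}
Let $(\mu_k)_{k\in K}$ be a valuated flag matroid and let $p\in\RR^E$. The maximizers of $\mu_k(X)-p(X)$ are the bases of a matroid $M_k$, and $M_k\quot M_l$ for $k\le l$.
\end{thm}

\subsection{Gross substitutes and generalized matroids}\label{subsec:gs}

\begin{defn}
A function $v$ on $2^E$ with nonempty domain is \textbf{gross substitutes}, or M$^\natural$-concave, if for all $X,Y\in\dom v$ and $x\in X\setminus Y$,
\begin{equation}\label{eqn:GS}\tag{GS}
v(X)+v(Y)\le\max\Big\{v(X-x)+v(Y+x),\ \max_{y\in Y\setminus X}\big(v(X-x+y)+v(Y+x-y)\big)\Big\}.
\end{equation}
Its \textbf{demand} $\dd(v,p)$ at $p\in\RR^E$ is the family of maximizers of $v(X)-p(X)$.
\end{defn}

For finite-valued functions, \eqref{eqn:GS} is equivalent to the condition of Kelso and Crawford, by \cite{FY03}. It is inherited by the restriction of $v$ to the subsets of any $E'\subseteq E$, provided that the domain remains nonempty.

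\begin{prop}\label{prop:gsfacts}
Let $v$ be gross substitutes.
\begin{enumerate}
\item \cite{MS18} The restrictions of $v$ to the $k$-subsets, over the sizes $k$ occurring in $\dom v$, form a valuated flag matroid.
\item \cite{MS18} If $X,Y\in\dom v$ and $|X|<|Y|$, then $v(X)+v(Y)\le v(X+y)+v(Y-y)$ for some $y\in Y\setminus X$.
\item \cite[Chapter 6]{Mur03} If $\varphi$ is concave on an interval of integers and $-\infty$ elsewhere, then $v(X)+\varphi(|X|)$ is gross substitutes, provided that its domain is nonempty.
\end{enumerate}
\end{prop}

A nonempty family $\dd\subseteq2^E$ is a \textbf{generalized matroid} if the function equal to $0$ on $\dd$ and to $-\infty$ elsewhere satisfies \eqref{eqn:GS}. Every demand $\dd(v,p)$ is a generalized matroid, directly from \eqref{eqn:GS}.

\begin{thm}\label{thm:gmat}\
\begin{enumerate}
\item \cite{Tar85} The generalized matroids on $E$ are exactly the families
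\[
[L,U]=\{X\subseteq E\mid X\text{ is spanning in $L$ and independent in $U$}\}
\]
for matroid quotients $L\quot U$.
\item \cite{FT88} Two generalized matroids $\mathcal P,\mathcal Q$ on $E$ have a common member if and only if, for all $H\subseteq E$,
\[
\min_{G\in\mathcal P}|G\cap H|\le\max_{G\in\mathcal Q}|G\cap H|\qquad\text{and}\qquad\min_{G\in\mathcal Q}|G\cap H|\le\max_{G\in\mathcal P}|G\cap H|.
\]
\end{enumerate}
\end{thm}

The complements of the members of $[L,U]$ form $[U^*,L^*]$. All bases of $L$ and all bases of $U$ belong to $[L,U]$, so
\begin{equation}\label{eqn:range}
\max_{G\in[L,U]}|G\cap H|=\rk_U(H),\qquad \min_{G\in[L,U]}|G\cap H|=\rk_L(E)-\rk_L(E\setminus H).
\end{equation}

\begin{lem}\label{lem:greedy}
Let $X$ maximize a weight $c\in\RR^E$ over $[L,U]$. Suppose that every weight in $F\subseteq E$ is positive and larger than every weight outside $F$. Then $X\cap F$ is a basis of $U|F$.
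\end{lem}

\begin{proof}
Otherwise $(X\cap F)+y$ is independent in $U$ for some $y\in F\setminus X$. If $X+y$ is independent in $U$, it is a heavier member of $[L,U]$. If not, its circuit contains some $x\in X\setminus F$. Then $X-x+y$ is independent in $U$ and has the same $U$-closure as $X$, so it spans $L$. It is again a heavier member.
\end{proof}

\subsection{Markets}\label{subsec:markets}

An \textbf{allocation} gives pairwise disjoint bundles $A_1,\dots,A_n\subseteq E$ to the buyers, and its \textbf{welfare} is $\sum_iv_i(A_i)$. We always assume that some allocation has finite welfare. A bundle is \textbf{legal} for a buyer if some optimal allocation gives it to her. A price vector is \textbf{safe} if it is positive and every bundle demanded by any buyer is legal for that buyer.

Once a buyer has left with a legal bundle, any optimal allocation of the remaining market completes an optimal allocation of the whole. Hence, if a class of markets is closed under such departures and each of its members has a safe price vector, then each of its members has an optimal dynamic pricing.

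\begin{rem}\label{rem:disposal}
We use the value $-\infty$ to encode bundles that a buyer cannot use. The usual monotone valuation is recovered as $\widehat v(X)=\max_{Y\subseteq X}v(Y)$. Replacing each $v$ by $\widehat v$ changes neither the optimal welfare nor the demands at positive prices, so our results hold in both models. In particular, we take a \textbf{unit-demand} valuation to be one whose domain consists of $\emptyset$ and some singletons. Any such function satisfies \eqref{eqn:GS}.
\end{rem}

We need the existence of Walrasian prices \cite{KC82} in the following form.

\begin{thm}\label{thm:walras}
Let $v_0,\dots,v_n$ be gross substitutes, and suppose that some partition of $E$ into $n+1$ possibly empty parts has finite welfare. There is $p\in\RR^E$ such that a partition $(A_0,\dots,A_n)$ has maximum welfare if and only if $A_i\in\dd(v_i,p)$ for all $i$. Any $p$ at which all the parts of one partition are demanded has this property.
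\end{thm}

We say that such a $p$ \textbf{supports} the optimal partitions.

\begin{proof}
The last claim holds because the welfare of a partition is $p(E)+\sum_i(v_i(A_i)-p(A_i))$. For existence, fix an optimal partition $A$. Apply the M$^\natural$-convex intersection theorem \cite[Theorem 8.17]{Mur03} on $E\times\{0,\dots,n\}$ to the direct sum of the $v_i$ and the indicator function of the partitions. It gives numbers $p_{x,i}$ such that $A_i$ is demanded at the prices $(p_{x,i})_x$, and such that $p_{x,i}=\max_jp_{x,j}$ for $x\in A_i$. Put $p_x=\max_jp_{x,j}$.
\end{proof}

\section{Chains of legal bundles}\label{sec:chains}

In \S\ref{subsec:base} we fix equilibrium prices that take care of the unit-demand buyers. In \S\ref{subsec:conflict} we give a condition under which a chain of bundles can be selected by perturbing these prices. Theorem \ref{thm:exchange} is proved in \S\ref{subsec:exchange}.

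\subsection{Base prices}\label{subsec:base}

Fix a gross substitutes market. Let the seller be an additional agent with valuation $v_0(X)=\varepsilon|X|$, and call a partition of $E$ among the seller and the buyers \textbf{efficient} if it has maximum welfare. We take $\varepsilon>0$ so small that every efficient partition restricts to an optimal allocation of the original market.

\begin{lem}\label{lem:base}
There is a positive price vector $p$ that supports the efficient partitions and at which every bundle demanded by a unit-demand buyer is legal for her.
\end{lem}

\begin{proof}
For each unit-demand buyer, add $\delta>0$ to her value for every bundle in her domain that she receives in no efficient partition. The new valuations are still unit-demand, and for small $\delta$ the efficient partitions do not change. Let $p$ support them in the modified market. Undoing the modification lowers only the values of bundles that occur in no efficient partition for the buyer concerned. So $p$ supports the efficient partitions in the original market, and none of the modified bundles is demanded there.

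An item with $p_x<\varepsilon$ belongs to the seller in every efficient partition. Raise all such prices to $\varepsilon$. The parts of an efficient partition remain demanded, and the demand of each buyer can only shrink.
\end{proof}

We call such a $p$ a \textbf{base price}, and we write $\dd_i=\dd(v_i,p)$. For $q\in\RR^E$ and all sufficiently small $t>0$, the vector $p+tq$ is positive, and $\dd(v_i,p+tq)$ consists of the minimizers of $q$ on $\dd_i$. Let $I$ be a group of buyers that includes all those who are not unit-demand. To obtain a safe price vector, it is therefore enough to find one $q$ that has a unique minimizer on $\dd_i$, legal for $i$, for every $i\in I$.

\subsection{Conflicts}\label{subsec:conflict}

Let $(\dd_i)_{i\in I}$ be generalized matroids on $E$. A \textbf{chain} is a choice of sets $G_i\in\dd_i$ any two of which are comparable under inclusion.

\begin{defn}
Given a chain, an item $y\notin G_i$ is \textbf{addable} for $i$ if $G_i+y\in\dd_i$. An item $x\in G_i$ is \textbf{removable} for $i$ if $G_i-x\in\dd_i$. We write $x\to y$ if, for some $h\in I$, we have $x\in G_h$, $y\notin G_h$, and $G_h-x+y\in\dd_h$. A \textbf{conflict from $i$ to $j$} is a sequence
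\[
x_0\to x_1\to\cdots\to x_m,\qquad m\ge0,
\]
in which $x_0$ is addable for $i$ and $x_m$ is removable for $j$.
\end{defn}

\begin{prop}\label{prop:conflict}
Let $(G_i)_{i\in I}$ be a chain.
\begin{enumerate}
\item All items of a conflict from $i$ to $j$ lie in $G_j\setminus G_i$. In particular, $G_i\subsetneq G_j$.
\item If there is no conflict, then there is $q\in\RR^E$ whose unique minimizer on $\dd_i$ is $G_i$ for every $i\in I$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $x\to y$, witnessed by $h$. Any $G_i$ containing $y$ contains $G_h$, and hence $x$. Thus $\{i\mid y\in G_i\}$ is a proper subset of $\{i\mid x\in G_i\}$. This proves (1), and it shows that the relation $\to$ has no cycle.

For (2), add a vertex $o$ to the digraph $(E,\to)$, with an arc from $o$ to each addable item and an arc from each removable item to $o$. A cycle through $o$ would give a conflict, so the digraph is acyclic. Choose real numbers $q_x$ that strictly increase along arcs, with $q_o=0$. Then every member of $\dd_i$ obtained from $G_i$ by adding, removing, or swapping one item has larger $q$-value than $G_i$.

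Suppose that some $X\in\dd_i$ other than $G_i$ has $q(X)\le q(G_i)$, and choose it with $|X\triangle G_i|$ minimal. Apply \eqref{eqn:GS} to $X$ and $G_i$, in whichever order is possible. We obtain $G',X'\in\dd_i$ such that $\be_{G'}+\be_{X'}=\be_{G_i}+\be_X$, the set $G'$ arises from $G_i$ by one of the three moves above, and $X'$ is closer to $G_i$ than $X$ is. Then $q(X')<q(X)\le q(G_i)$, which contradicts the choice of $X$.
\end{proof}

\begin{cor}\label{cor:criterion}
Suppose that, at a base price, the buyers in $I$ have a chain of legal bundles without conflicts. Then the market has a safe price vector.
\end{cor}

\subsection{The exchange theorem}\label{subsec:exchange}

\begin{proof}[Proof of Theorem \ref{thm:exchange}]
The set $X\cap Y$ is independent in $U_1$ and $U_2$, and $X\cup Y$ spans $L_1$ and $L_2$. We may therefore contract $X\cap Y$ and delete $E\setminus(X\cup Y)$ in all four matroids, and assume that $E=X\sqcup Y$. We must find $G\subseteq Y$ with $G\in[L_1,U_1]$ and $E\setminus G\in[L_2,U_2]$. Then $X'=G$ and $Y'=E\setminus G$ are as required.

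Write $\ell_i$ and $u_i$ for the rank functions of $L_i$ and $U_i$. The set $Y$ spans $L_1$ because $L_1\quot L_2$, and $X$ is independent in $U_2$ because $U_1\quot U_2$. So we seek a common member of two generalized matroids on $Y$:
\[
\mathcal P=[L_1|Y,\,U_1|Y]\qquad\text{and}\qquad\mathcal Q=\{G\subseteq Y\mid Y\setminus G\in[L_2/X,\,U_2/X]\}.
\]
By Theorem \ref{thm:gmat}(2) and \eqref{eqn:range}, it suffices to show for all $H\subseteq Y$ that
\begin{align}
\ell_1(E)-\ell_1(Y\setminus H)&\le|H|-\ell_2(E)+\ell_2(E\setminus H),\label{eqn:low}\\
|H|-u_2(X\cup H)+|X|&\le u_1(H).\label{eqn:up}
\end{align}
Since $X$ spans $L_1$, we have $\ell_1(E)=\ell_1(E\setminus H)$. By \eqref{eqn:Q}, the left side of \eqref{eqn:low} is at most $\ell_2(E\setminus H)-\ell_2(Y\setminus H)$. Since $Y$ spans $L_2$, we have $\ell_2(Y\setminus H)\ge\ell_2(E)-|H|$, and \eqref{eqn:low} follows. Since $H$ is independent in $U_2$ and $X$ is independent in $U_1$, condition \eqref{eqn:Q} also gives
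\[
u_2(X\cup H)-|H|\ \ge\ u_1(X\cup H)-u_1(H)\ \ge\ |X|-u_1(H),
\]
which is \eqref{eqn:up}.
\end{proof}

Taking $L_i=U_i$ gives the following.

\begin{cor}\label{cor:greene}
If $M\quot N$, $X\in\bb(M)$, and $Y\in\bb(N)$, then there are $X'\in\bb(M)$ and $Y'\in\bb(N)$ with $X'\subseteq Y$ and $\be_{X'}+\be_{Y'}=\be_X+\be_Y$.
\end{cor}

\section{Optimal dynamic prices}\label{sec:markets}

We prove parts \ref{pt:aligned}, \ref{pt:rank}, and \ref{pt:nested} of Theorem \ref{thm:main} in \S\ref{subsec:aligned}, \S\ref{subsec:rank}, and \S\ref{subsec:nested}. Throughout, $I$ is the distinguished group of buyers, $p$ is a base price, and $\dd_i=\dd(v_i,p)$. If $I$ is empty, then $p$ is already safe. We repeatedly use the following consequence of Theorem \ref{thm:walras}: if the items held by $I$ in an efficient partition are redistributed so that each $i\in I$ holds a member of $\dd_i$, then the new partition is efficient.

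\subsection{Valuated flags}\label{subsec:aligned}

\begin{defn}\label{defn:aligned}
Gross substitutes valuations $(v_i)_{i\in I}$ are \textbf{aligned} if there are a valuated flag matroid $(\mu_k)_{k\in K}$ and functions $\varphi_i\colon K\to\RR\cup\{-\infty\}$ such that
\[
v_i(X)=\mu_{|X|}(X)+\varphi_i(|X|)\quad\text{if }|X|\in K,\qquad v_i(X)=-\infty\quad\text{otherwise}.
\]
\end{defn}

\begin{eg}\label{eg:aligned}
By Proposition \ref{prop:gsfacts}, a single gross substitutes valuation is aligned, and so are the valuations $w(X)+\varphi_i(|X|)$ for a gross substitutes $w$ and concave $\varphi_i$. Let $\varphi_i$ be $0$ on $\{0,\dots,k_i\}$ and $-\infty$ elsewhere. By Remark \ref{rem:disposal}, this covers the valuations
\[
X\mapsto\max\{w(Y)\mid Y\subseteq X,\ |Y|\le k_i\}.
\]
The constituents of any valuated flag matroid are aligned as well. They need not be restrictions of a common gross substitutes valuation, since a valuated flag matroid need not admit constituents of the missing ranks \cite{Eur26}.
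\end{eg}

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{pt:aligned}]
The exchanges in the definition of $\mu\quot\nu$ stay inside $X\cup Y$. So the group remains aligned when buyers and items leave, once we discard any $\mu_k$ whose domain has become empty. It thus suffices to verify the hypothesis of Corollary \ref{cor:criterion}.

Let $(M_k)_{k\in K}$ be the flag matroid that Theorem \ref{thm:initial} associates with $p$, and let $K_i$ be the set of sizes of the members of $\dd_i$. Then
\begin{equation}\label{eqn:layers}
\dd_i=\bigcup_{k\in K_i}\bb(M_k).
\end{equation}
Call an efficient partition \textbf{balanced} if it minimizes $\sum_{i\in I}|A_i|^2$ among efficient partitions. Fix a balanced partition $A$, and put $k_i=|A_i|$ and $T=\{k_i\mid i\in I\}$.

\smallskip
\emph{Step 1: a chain indexed by sizes.} We construct nested bases $G(t)\in\bb(M_t)$, for $t\in T$, with the following property. For each $t$ there is an efficient partition in which every $i\in I$ holds $k_i$ items and some member of $I$ holds $G(t)$.

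For the largest $t\in T$, let $G(t)$ be any $A_i$ of that size with $i\in I$. Now let $t<t'$ be consecutive in $T$, and take such a partition in which buyer $j$ holds $G(t')$. Some $i\in I$ holds a basis $X$ of $M_t$ in it. Apply Corollary \ref{cor:greene} to $X$ and $G(t')$, and give the resulting sets to $i$ and $j$. By \eqref{eqn:layers}, the new partition is efficient. Buyer $i$ now holds a subset of $G(t')$, which we take as $G(t)$.

\smallskip
\emph{Step 2: assigning the buyers.} Say that $h\in I$ is a \textbf{partner} of $i\in I$ if
\[
k_h=k_i-1,\qquad k_h\in K_i,\qquad\text{and}\qquad k_i\in K_h.
\]
Put $l_i=k_i-1$ if $i$ has a partner and $l_i=k_i$ otherwise, and let $G_i=G(l_i)$. By \eqref{eqn:layers}, in any partition from Step 1 we may interchange the bundles of two members of $I$ who hold equally many items, and then those of a buyer and her partner. The result is efficient and has the same multiset of sizes. Hence, for each $i\in I$, some balanced partition gives $G_i$ to $i$. In particular, $(G_i)_{i\in I}$ is a chain of legal bundles.

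\smallskip
\emph{Step 3: a conflict joins consecutive sizes.} Replace $v_i$ by $\widetilde v_i(X)=v_i(X)-\eta|X|^2$ for each $i\in I$, and leave the other agents unchanged. These valuations are gross substitutes by Proposition \ref{prop:gsfacts}(3). For small $\eta>0$, their optimal partitions are exactly the balanced partitions. Let $p+\pi$ support them. By Step 2, we have $G_h\in\dd(\widetilde v_h,p+\pi)$ for all $h\in I$. Since $v_h(X)-p(X)$ is constant on $\dd_h$, it follows that
\[
G_h\ \text{ minimizes }\ \pi(X)+\eta|X|^2\ \text{ over }X\in\dd_h.
\]
Therefore $x\to y$ implies $\pi_x\le\pi_y$. Likewise, an item $y$ addable for $i$ has $\pi_y\ge-\eta(2l_i+1)$, and an item $x$ removable for $j$ has $\pi_x\le-\eta(2l_j-1)$. A conflict $x_0\to\cdots\to x_m$ from $i$ to $j$ thus gives
\[
-\eta(2l_i+1)\le\pi_{x_0}\le\pi_{x_m}\le-\eta(2l_j-1),
\]
so that $l_j\le l_i+1$. By Proposition \ref{prop:conflict}(1) we also have $l_i<l_j$. Hence $l_j=l_i+1$.

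\smallskip
\emph{Step 4: there is no conflict.} Suppose that there is one from $i$ to $j$, and put $t=l_j=l_i+1$. Since $i$ has an addable item and $j$ has a removable one, we have $t\in K_i$ and $t-1\in K_j$. There is a buyer $h\in I$ with
\[
k_h=t-1\qquad\text{and}\qquad t\in K_h.
\]
Indeed, take $h=i$ if $k_i=l_i$, and take a partner of $i$ otherwise.

If $k_j=t$, then $h$ is a partner of $j$, and so $l_j=t-1$, which is false. Hence $k_j=t+1$. Both $A_j$ and $A_h$ belong to $\dd_j$, the latter by \eqref{eqn:layers}. By Proposition \ref{prop:gsfacts}(2), there is $y\in A_j$ such that $A_h+y$ and $A_j-y$ belong to $\dd_j$. Both are then bases of $M_t$, so $A_h+y\in\dd_h$. Moving $y$ from $j$ to $h$ yields an efficient partition whose sum of squares is smaller by $2$. This contradicts the choice of $A$.
\end{proof}

\subsection{Weighted rank functions}\label{subsec:rank}

\begin{defn}\label{defn:rank}
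Let $M_1\quot\cdots\quot M_m$ be a flag matroid on $E$ and let $w\in\RR^E_{\ge0}$. The associated group $I=\{1,\dots,m\}$ has valuations $v_i(X)=w(X)$ if $X$ is independent in $M_i$, and $v_i(X)=-\infty$ otherwise. The monotone valuation $\widehat v_i$ is the $w$-weighted rank function of $M_i$.
\end{defn}

These valuations are gross substitutes, since the independent sets of a matroid form a generalized matroid. They are usually not aligned, because the $M_i$ can have different independent sets of the same size.

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{pt:rank}]
Restrictions of flag matroids are flag matroids, so it again suffices to verify the hypothesis of Corollary \ref{cor:criterion}. Put $c=w-p$. Then $\dd_i$ consists of the independent sets of $M_i$ of maximum $c$-weight. Fix an efficient partition $A$, and define
\[
S=\bigcup_{i\in I}A_i,\qquad Z=\{x\in S\mid c_x=0\},\qquad E'=Z\cup\{x\in E\mid c_x>0\}.
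\]
No member of $\dd_i$ contains an item of negative $c$-weight, so $S\subseteq E'$. Let $N_i$ be the matroid whose bases are the bases of $M_i|E'$ of maximum $c$-weight. By the greedy algorithm, $N_i$ is the direct sum of the successive minors of $M_i|E'$ along the upper level sets of $c$. Hence $N_1\quot\cdots\quot N_m$. Also $\bb(N_i)\subseteq\dd_i$, because $c\ge0$ on $E'$ and $c\le0$ elsewhere.

Extend each $A_i$ to a basis $B_i$ of $M_i|E'$. As $A_i$ has maximum weight, only items of $Z$ are added, and $B_i\in\bb(N_i)$. Call a tuple of bases $C_i\in\bb(N_i)$ a \textbf{cover} if $\sum_i\be_{C_i}=\sum_i\be_{B_i}$. The sets of a cover have union $S$ and overlap only in $Z$. Fix $i$, and remove repeated items from the sets other than $C_i$ until the sets partition $S$. No $c$-weight changes, so this gives an efficient partition. Thus, in every cover, $C_i$ is legal for $i$.

Put $G_m=B_m$. Given a cover with $C_{i+1}=G_{i+1}$, apply Corollary \ref{cor:greene} to $C_i$ and $C_{i+1}$. This gives a cover whose $i$th set is contained in $G_{i+1}$, and we call that set $G_i$. We obtain a chain $G_1\subseteq\cdots\subseteq G_m\subseteq E'$ of legal bundles. Each $G_i$ is a basis of $M_i|E'$, so every addable item lies outside $E'$. By Proposition \ref{prop:conflict}(1), there is no conflict.
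\end{proof}

\subsection{Two buyers with nested demands}\label{subsec:nested}

\begin{defn}\label{defn:nested}
Gross substitutes valuations $v_1,v_2$ have \textbf{nested demands} if $X_1\subseteq X_2$ whenever $p\in\RR^E$ satisfies $\dd(v_1,p)=\{X_1\}$ and $\dd(v_2,p)=\{X_2\}$.
\end{defn}

\begin{lem}\label{lem:nested}
Suppose that $v_1,v_2$ have nested demands, and write $\dd(v_i,p)=[L_i,U_i]$. Then $L_1\quot L_2$ and $U_1\quot U_2$.
\end{lem}

\begin{proof}
Given $A\subseteq B\subseteq E$, order $E$ so that $A$ and $B$ are initial segments. Let $q$ increase strictly along this order, and let $t>0$ be small. If all entries of $q$ are negative, the unique bundle demanded by buyer $i$ at $p+tq$ is the greedy basis $X_i$ of $U_i$. It satisfies
\[
|X_i\cap(B\setminus A)|=\rk_{U_i}(B)-\rk_{U_i}(A).
\]
Since $X_1\subseteq X_2$, condition \eqref{eqn:Q} holds for $U_1$ and $U_2$. If all entries of $q$ are positive, the same argument applies to the greedy bases of $L_1$ and $L_2$.
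\end{proof}

Theorem \ref{thm:exchange} now turns one efficient partition into two chains, $X'\subseteq Y$ and $X\subseteq Y'$. Either may have conflicts. We avoid them by using one chain on a suitable set $F$ and the other on its complement.

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{pt:nested}]
Demands remain nested when items leave, as one sees by giving those items very high prices. Once one of the two buyers has left, part \ref{pt:aligned} applies by Example \ref{eg:aligned}. So it suffices to verify the hypothesis of Corollary \ref{cor:criterion} when both are present.

Let $S$ be the set of items held by the two buyers in some efficient partition. Write $\dd_i=[L_i,U_i]$. The set $S$ spans $L_1$ and $L_2$, so the members of $\dd_i$ contained in $S$ form $[L_i|S,U_i|S]$. From now on, $L_i$ and $U_i$ denote these restrictions. By Lemma \ref{lem:nested}, they satisfy the hypotheses of Theorem \ref{thm:exchange}. Call a partition $S=X\sqcup Y$ a \textbf{split} if $X\in[L_1,U_1]$ and $Y\in[L_2,U_2]$. The parts of a split are legal for the respective buyers.

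Choose a split $(X,Y)$ with $|X|$ maximum. Apply Theorem \ref{thm:walras} on $S$ to two valuations: cardinality, with domain $[L_1,U_1]$, and zero, with domain $[L_2,U_2]$. We obtain $\pi\in\RR^S$ such that $X$ maximizes the weight $(1-\pi_x)_x$ over $[L_1,U_1]$, and $S\setminus Y$ maximizes $\pi$ over $[U_2^*,L_2^*]$. Let
\[
F=\{x\in S\mid\pi_x<\tfrac12\}.
\]
By Lemma \ref{lem:greedy}, the set $X\cap F$ is a basis of $U_1|F$, and $(S\setminus Y)\setminus F$ is a basis of $L_2^*|(S\setminus F)$. The latter says that $Y\setminus F$ is a basis of $L_2/F$.

Consider the generalized matroids
\[
\dd_i^{\rm in}=[L_i|F,\,U_i|F]\qquad\text{and}\qquad\dd_i^{\rm out}=[L_i/F,\,U_i/F].
\]
The union of a member of $\dd_i^{\rm in}$ and a member of $\dd_i^{\rm out}$ is spanning in $L_i$ and independent in $U_i$, so it belongs to $[L_i,U_i]$. As $X\cap F$ is a basis of $U_1|F$, we have $X\cap F\in\dd_1^{\rm in}$ and $X\setminus F\in\dd_1^{\rm out}$. As $Y\setminus F$ is a basis of $L_2/F$, we have $Y\setminus F\in\dd_2^{\rm out}$. Finally $Y\cap F\in\dd_2^{\rm in}$, because
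\[
\rk_{L_2}(Y\cap F)\ge\rk_{L_2}(Y)-|Y\setminus F|=\rk_{L_2}(F).
\]

Apply Theorem \ref{thm:exchange} separately on $F$ and on $S\setminus F$. It gives partitions $F=X^{\rm in}\sqcup Y^{\rm in}$ and $S\setminus F=X^{\rm out}\sqcup Y^{\rm out}$ into members of the corresponding families, with $X\cap F\subseteq Y^{\rm in}$ and $X^{\rm out}\subseteq Y\setminus F$. Define
\[
G_1=(X\cap F)\cup X^{\rm out}\qquad\text{and}\qquad G_2=Y^{\rm in}\cup(Y\setminus F).
\]
Then $G_1\subseteq G_2$. Both bundles are legal, since
\[
\big(G_1,\ (Y\cap F)\cup Y^{\rm out}\big)\qquad\text{and}\qquad\big(X^{\rm in}\cup(X\setminus F),\ G_2\big)
\]
are splits.

By Proposition \ref{prop:conflict}(1), a conflict must run from buyer $1$ to buyer $2$ inside $G_2\setminus G_1$. Every arrow $x\to y$ starts in $G_1$ or ends outside $G_2$. So the conflict is a single item $x\in S$ that is addable for buyer $1$ and removable for buyer $2$. An addable item is not in $F$, because $G_1\cap F$ is a basis of $U_1|F$. A removable item is in $F$, because $G_2\setminus F$ is a basis of $L_2/F$. Hence there is no conflict.
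\end{proof}

\subsection{The conjecture of D\"utting and V\'egh}

Let $M_1,M_2$ be matroids on $E$ such that $E$ is the disjoint union of a basis of $M_1$ and a basis of $M_2$. D\"utting and V\'egh conjectured that there are prices at which the complement of every cheapest basis of either matroid is a basis of the other \cite[Conjecture 1]{BKK21}. We obtain this for quotients, together with its valuated form.

\begin{cor}\label{cor:DV}
Let $\mu_1\quot\mu_2$ be valuated matroids on $E$ such that $\mu_1(X)+\mu_2(E\setminus X)$ is finite for some $X$. There is $p\in\RR^E$ such that, for $\{i,j\}=\{1,2\}$, every maximizer of $\mu_i(X)-p(X)$ also maximizes $\mu_i(X)+\mu_j(E\setminus X)$. The conjecture of D\"utting and V\'egh holds whenever $M_1\quot M_2$.
\end{cor}

\begin{proof}
The two valuations are aligned, and their ranks add up to $|E|$. So the safe price vector from \S\ref{subsec:aligned} proves the first claim. For the second, let $E=X\sqcup Y$ with $X\in\bb(M_1)$ and $Y\in\bb(M_2)$, and take $X'\subseteq Y$ from Corollary \ref{cor:greene}. Price $X'$, $Y\setminus X'$, and $X$ at $1$, $2$, and $3$ per item. The unique cheapest bases of $M_1$ and $M_2$ are $X'$ and $Y$, and their complements are bases of $M_2$ and $M_1$.
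\end{proof}

Without a relation between the buyers, a chain of legal bundles need not exist.

\begin{eg}\label{eg:K4}
Let $E$ be the edge set of $K_4$ and let $M_1$ be its graphic matroid. Let the bases of $M_2$ be the sets with one edge from each of the three perfect matchings, that is, the four stars and the four triangles. If each buyer must receive a basis, the legal bundles are the stars for the first buyer and the triangles for the second. No star is comparable with a triangle. A proof of the full conjecture would therefore have to use legal bundles that are not nested.
\end{eg}

\end{document}
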